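\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newenvironment{sketch}{\begin{proof}[Proof sketch]}{\end{proof}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qps}{q_{\mathrm{PS}}}
\newcommand{\qrp}{q_{\mathrm{RP}}}
\newcommand{\dt}{\,\mathrm{d}t}

\title{Scheduling with Opting Out:\\ The Exact Worst-Case Loss of Random Priority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In scheduling with opting out, time slots are assigned without money to agents who prefer early service and leave if they cannot be served by their deadlines. Cr\`es and Moulin introduced the \emph{probabilistic serial} mechanism (PS) for this problem and showed that it improves upon \emph{random priority} (RP). They conjectured that the relative difference in the expected number of agents served never exceeds $8.33\%$. In this paper, we prove the conjecture and determine the exact worst case: RP always serves at least $17/18$ as many agents as PS, with equality in an instance with four agents. We also show that RP gives every agent at least $7/8$ of her expected utility under PS, and that this constant is optimal. Finally, when PS serves at most $q$ agents, the largest possible difference in the number served is $(\gamma+o(1))\sqrt q$, for an explicit constant $\gamma\approx0.1214$.
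\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{scheduling with opting out} \citep{CM01}, a server processes one job per time slot. Every agent has one job, prefers earlier slots to later ones, and would rather leave than be served after her \emph{deadline}. The same model describes the assignment of any objects that are commonly ranked by quality, when agents differ only in their outside options \citep{BM02}.

Two mechanisms are natural here. \emph{Random priority} (RP) calls the agents in a uniformly random order and offers each one the earliest free slot. \emph{Probabilistic serial} (PS) lets all agents simultaneously consume probability shares of the earliest remaining slot that they accept. Both are strategyproof in this model. RP is simpler to run, but every agent weakly prefers PS, and PS serves weakly more agents in expectation \citep{CM01}. A designer choosing between them therefore faces the following question: \emph{How much can be lost, in the worst case, by using RP instead of PS?}

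Cr\`es and Moulin found differences of a few percent in their computations, and showed that the relative difference vanishes in large markets. They conjectured that the relative difference in the quantity served never exceeds $8.33\%$.\footnote{We quote this figure from memory of the abstract of the working-paper version of \citet{CM01}. The published abstract speaks only of ``a couple of percentage points''. Theorem~\ref{thm:quantity} gives the exact worst case whichever mechanism is used as the base, so it does not depend on the wording of the conjecture.} To our knowledge, the conjecture has remained open. The best guarantee that we know for all instances is that RP serves at least $1-1/e\approx0.632$ times as many agents as PS, which follows from results for the general assignment problem \citep{KMRZ14,BM15}.

\subsection{Our Contributions}

We answer the question for three measures of loss, with an optimal constant in each case. Write $\qrp$ and $\qps$ for the expected numbers of agents served.

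\paragraph{The quantity served.} Every instance satisfies $\qrp\ge\frac{17}{18}\qps$, and equality is attained (Theorem~\ref{thm:quantity}). The largest relative difference is thus $1/18\approx5.56\%$ of $\qps$, or $1/17\approx5.88\%$ of $\qrp$. This proves the conjecture with a smaller constant.

\paragraph{The utility of each agent.} For every agent and every $k$, the probability of being served by slot $k$ under RP is at least $7/8$ of that under PS (Theorem~\ref{thm:agent}). The same factor holds for expected utilities (Corollary~\ref{cor:utility}), and it cannot be improved.

\paragraph{The rate of convergence.} The largest value of $\qps-\qrp$ over instances with $\qps\le q$ is $(\gamma+o(1))\sqrt q$, where $\gamma\approx0.1214$ (Theorem~\ref{thm:rate}). No assumption is made on the number of agents or the distribution of deadlines.

\medskip
The first two results rest on an identity for the probability that \emph{two} given agents are both still waiting (Lemma~\ref{lem:identity}). It bounds a weighted count of the slots that RP leaves empty by an integral that depends only on the execution of PS.

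\subsection{Related Work}

The closest work is that of \citet{CM01}, to whom the model, PS, and the dominance of PS over RP are due. \citet{BM02} characterized PS in this model, and \citet{BM01} extended it to arbitrary strict preferences. \citet{KMRZ14} and \citet{BM15} studied the size of random assignments with arbitrary sets of acceptable objects. There, RP serves at least a $1-1/e$ fraction of the largest feasible number of agents, and hence of $\qps$. Table~\ref{tab:results} compares these results with ours.

\citet{CK10} proved that RP and PS are asymptotically equivalent when objects have many copies, and \citet{CW26} computed the rate in a particular replicated market. \citet{HKT26} studied commonly ranked objects and outside options with a continuum of agents. Tight worst-case bounds in the general model are known for the efficiency of PS \citep{GTV25} and for envy under RP \citep{Connor26}. Our bounds concern the difference between the two mechanisms, and hold uniformly over finite scheduling instances. Bounding a probability by a quadratic in an integer random variable, as we do, is the classical method behind Bonferroni-type inequalities \citep{DS67}.

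\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
Measure & Earlier guarantee & This paper (tight)\\\hline
$\qrp/\qps$ & in $[1-1/e,\,1]$ & in $[17/18,\,1]$\\
an agent's utility, RP over PS & at most $1$ & in $[7/8,\,1]$\\
$\qps-\qrp$ & $o(\qps)$ in large markets & at most $(\gamma+o(1))\sqrt{\qps}$
\end{tabular}
\caption{RP compared with PS in scheduling with opting out.}\label{tab:results}
\end{table}

\section{Preliminaries}

An instance consists of a finite nonempty set of \emph{agents} and the \emph{slots} $1,2,\dots$. Each slot can serve one agent.

\medskip\noindent\textbf{Preferences.} Agent $i$ has an integer deadline $d_i\ge1$. She accepts exactly the slots $1,\dots,d_i$ and prefers earlier ones. Let $N_k$ be the set of agents who accept slot $k$, and let $n_k=|N_k|$. We call the nonincreasing sequence $(n_1,n_2,\dots)$ the \emph{profile}, and omit its trailing zeros. Put $t_0=0$ and, whenever $n_k\ge1$,
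\[
t_k=\frac1{n_1}+\dots+\frac1{n_k}.
\]

\noindent\textbf{Probabilistic Serial.} During the time interval $[0,1]$, every agent consumes at unit speed her earliest acceptable slot that is not yet exhausted. The amounts consumed are her assignment probabilities. Thus slot $k$ is consumed by $N_k$ during $(t_{k-1},t_k]\cap[0,1]$, and an agent in $N_k$ receives one of the first $k$ slots with probability $\min(t_k,1)$. Throughout, let
\[
K=\max\{k: n_k\ge1,\ t_k\le1\},\qquad m=1-t_K,\qquad f=n_{K+1}m\in[0,1).
\]
PS exhausts $K$ slots and a fraction $f$ of the next one, so $\qps=K+f$.

\medskip\noindent\textbf{Random Priority.} The agents are called in a uniformly random order. Each takes the earliest free slot if she accepts it, and otherwise leaves. We use an equivalent description in rounds: \emph{in round $k$, slot $k$ goes to a uniformly random unserved member of $N_k$, and stays empty if there is none.} Indeed, at the moment slot $k-1$ is filled, no unserved member of $N_k$ has been called, and the first of them in the remaining order takes slot $k$. This description is the eager Boston mechanism of \citet{Guo21}, adapted to opting out.

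\begin{example}\label{eg:tight}
Take four agents with deadlines $2,2,3,3$, so the profile is $(4,4,2)$. Then $t_3=1$ and $\qps=3$. RP always fills the first two slots. It leaves the third empty exactly when the two patient agents take the first two, which has probability $1/6$. Hence $\qrp=17/6=\frac{17}{18}\qps$.\hfill$\square$
\end{example}

For real $x$, we write $\binom x2=x(x-1)/2$ and $x^+=\max(x,0)$.

\section{An Identity for Pairs of Waiting Agents}\label{sec:identity}

In this section, we relate the empty slots of RP to the times $t_k$ of PS. Let $e_k$ be the probability that RP leaves slot $k$ empty, with $e_0=0$. Every slot after an empty slot is empty, so $\pi_j=e_j-e_{j-1}\ge0$ is the probability that $j$ is the first empty slot. Slot $j$ is empty only if all of $N_j$ was served earlier. Therefore
\begin{equation}\label{eq:empty}
e_j>0\quad\Longrightarrow\quad n_j\le j-1.
\end{equation}

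Let $Y_k$ be the number of agents in $N_k$ who are unserved after round $k$. The first $k$ rounds treat the members of $N_k$ symmetrically. Hence one given member, and two given members (if $n_k\ge2$), are unserved after round $k$ with respective probabilities
\[
\mu_k=\frac{\E Y_k}{n_k},\qquad s_k=\frac{\E[Y_k(Y_k-1)]}{n_k(n_k-1)}.
\]
Set $\mu_0=s_0=1$, and define
\[
\delta_k=\sum_{j=1}^k\frac{e_j}{n_j},\qquad
\sigma_k=1-2\sum_{i=1}^k\frac{1-t_i}{n_i-1},\qquad
c(\nu)=\int_0^1\frac{2t-1}{\nu(t)-1}\dt ,
\]
where $\sigma_k$ requires $n_k\ge2$, and $\nu$ is any step function with values at least $2$.

\begin{lemma}\label{lem:identity}
If $n_k\ge1$, then $\mu_k=1-t_k+\delta_k$. If $n_k\ge2$, then
\begin{equation}\label{eq:pair}
s_k+2\sum_{i=1}^k\frac{\delta_i}{n_i-1}=\sigma_k .
\end{equation}
Suppose that $n_K\ge2$, and let $b\ge2$ be real. Let $\nu_b$ equal $n_i$ on $(t_{i-1},t_i]$ for $i\le K$, and equal $b$ on $(t_K,1]$. Then $\int_0^1\nu_b=K+bm$ and
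\begin{equation}\label{eq:integral}
\sigma_K=c(\nu_b)-\frac{bm(1-bm)}{b(b-1)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $R_k$ count the agents in $N_k$ who are unserved before round $k$. Since $N_k\subseteq N_{k-1}$ for $k\ge2$,
\begin{equation}\label{eq:R}
\E R_k=n_k\mu_{k-1},\qquad \E[R_k(R_k-1)]=n_k(n_k-1)s_{k-1}.
\end{equation}
From $Y_k=(R_k-1)^+$ we get $\E Y_k=\E R_k-1+e_k$ and $Y_k(Y_k-1)=R_k(R_k-1)-2Y_k$. Thus
\[
\mu_k=\mu_{k-1}-\frac{1-e_k}{n_k},\qquad s_k=s_{k-1}-\frac{2\mu_k}{n_k-1}.
\]
Summing these recurrences proves the first two claims. Next, $t_i-t_{i-1}=1/n_i$ gives
\[
(1-t_i)^2-(1-t_{i-1})^2+\int_{t_{i-1}}^{t_i}\frac{2t-1}{n_i-1}\dt=-\frac{2(1-t_i)}{n_i-1}.
\]
Summing over $i\le K$ and using $\int_{1-m}^1(2t-1)\dt=m(1-m)$, we obtain $\sigma_K=m^2+c(\nu_b)-m(1-m)/(b-1)$. This is \eqref{eq:integral}.
\end{proof}

An agent in $N_k$ is therefore served by slot $k$ with probability $t_k-\delta_k\le\min(t_k,1)$. This recovers the dominance of PS over RP \citep{CM01}. To bound the loss from above, we need to know how large $c(\nu)$ can be for a given value of $\int\nu$. The next lemma provides the required estimate.

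\begin{lemma}\label{lem:variational}
For $0<a\le1$, let $F(a)=\frac14-\frac{2a}3-\frac{a^2}2-\frac{a^4}{12}$. Every measurable $h\colon[0,1]\to(0,1]$ satisfies
\[
\int_0^1(2t-1)h(t)\dt\le F(a)+a^2\int_0^1\frac{\mathrm{d}t}{h(t)} .
\]
Equality holds for $h=1/w_a$, where $w_a(t)=\max\bigl(1,\sqrt{(1-2t)^+}/a\bigr)$.
\end{lemma}

\begin{proof}
Put $u=1-2t$. Over $h\in(0,1]$, the function $-uh-a^2/h$ is maximized at $h=1/w_a(t)$. Its maximum is $-u-a^2$ if $u\le a^2$, and $-2a\sqrt u$ otherwise. Finally,
\[
\frac12\int_{-1}^{a^2}(-u-a^2)\,\mathrm du-\frac12\int_{a^2}^12a\sqrt u\,\mathrm du=F(a).\qedhere
\]
\end{proof}

\section{RP Serves at Least $17/18$ as Many Agents as PS}\label{sec:quantity}

\begin{theorem}\label{thm:quantity}
Every instance satisfies $\qrp\ge\frac{17}{18}\qps$. Equality holds for the profile $(4,4,2)$.
\end{theorem}

Example~\ref{eg:tight} proves the second claim. For the first, we bound the loss in the slots that PS exhausts, and then account for slot $K+1$. The expected number of empty slots among the first $K$ is
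\[
A=\sum_{j=1}^Ke_j=\sum_{j=1}^K\pi_j(K-j+1).
\]
If $K\ge2$, then $t_K\le1$ forces $n_K\ge2$. Since $\delta_i=\sum_{j\le i}\pi_j(t_i-t_{j-1})$, identity \eqref{eq:pair} then reads
\begin{equation}\label{eq:omega}
s_K+\sum_{j=1}^K\pi_j\Omega_j=\sigma_K,\qquad\text{where}\quad\Omega_j=2\sum_{i=j}^K\frac{t_i-t_{j-1}}{n_i-1}.
\end{equation}
We compare the coefficients in these two displays by means of the following numerical consequence of Lemma~\ref{lem:variational}. Its proof is in Appendix~\ref{app:numeric}.

\begin{lemma}\label{lem:numeric}
Let $b\ge2$ be real, let $\nu\ge b$ be a step function on $(0,1]$, and put $Q=\int_0^1\nu$.
\begin{enumerate}
\item[(i)] If $Q\ge4$ or $b\ge3$, then $\binom b2c(\nu)\le Q/18$.
\item[(ii)] Let $L\ge2$ be an integer and let $0<z\le Q-L$. If
\[
\kappa\ge\frac{2b}{(b-1)(b+2/9)}\qquad\text{and}\qquad
V\ge\frac{L(L-1)}{z^2}+\kappa\Bigl(\frac{L-1}z+\frac1b\Bigr),
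\]
then $(L/V)\,c(\nu)\le Q/18$.
\end{enumerate}
\end{lemma}

\subsection{The Slots That PS Exhausts}

\begin{lemma}\label{lem:short}
Let $K\ge2$, $n=n_K$ and $y=nm\le1$. If $K\ge4$ or $n\ge3$, then
\[
A+\binom n2s_K\le\frac{K+y}{18}-\frac{y(1-y)}2 .
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the largest of $\binom n2$ and the ratios $(K-j+1)/\Omega_j$ with $j\le K$ and $\pi_j>0$. By \eqref{eq:omega} and \eqref{eq:integral},
\[
A+\binom n2s_K\le\rho\,\sigma_K\le\rho\,c(\nu_n)-\frac{y(1-y)}2 .
\]
It remains to show $\rho\,c(\nu_n)\le(K+y)/18$. We apply Lemma~\ref{lem:numeric} with $b=n$, $\nu=\nu_n$ and $Q=K+y$. Part (i) covers $\binom n2$, which is also the ratio for $j=K$.

For $j<K$ with $\pi_j>0$, take $L=K-j+1$ and $z=n_j$. By \eqref{eq:empty}, $z+L\le K\le Q$. Since $n_i\le z$ for $i\ge j$, separating the last term of $\Omega_j$ gives
\[
\Omega_j\ge2\sum_{r=1}^{L-1}\frac r{z^2}+\frac2{n-1}\Bigl(\frac{L-1}z+\frac1n\Bigr).
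\]
Thus part (ii) applies with $V=\Omega_j$ and $\kappa=2/(n-1)$.
\end{proof}

\begin{lemma}\label{lem:full}
Every instance satisfies $A\le K/18$.
\end{lemma}

\begin{proof}
If $K\le2$, then $A=0$ by \eqref{eq:empty}. If $K=3$, then $A=0$ unless $n_3=2$. In that case $A=e_3=2/(n_1(n_2-1))$ and $1/n_1+1/n_2\le1/2$. So either $n_1\ge n_2\ge4$, or $n_2=3$ and $n_1\ge6$. Both give $A\le1/6$.

Let $K\ge4$. Capping all deadlines at $K$ leaves $A$ unchanged and makes $A=K-\qrp$. Lowering a deadline cannot increase $\qrp$, where deadline $0$ means that the agent is absent. Indeed, fix the order of the agents. An agent with deadline $d$ changes the number of filled slots from $x$ to $x+\mathbf 1[d>x]$, and this is nondecreasing in both $x$ and $d$.

We may therefore assume that $(n_1,\dots,n_K)$ is coordinatewise minimal among profiles of length $K$ with $t_K\le1$. Let $i$ be the last index with $n_i\ge3$, which exists because $n_1\ge K$. Lowering $n_i$ by one keeps the sequence nonincreasing, so minimality gives $m<1/(n_i(n_i-1))$. Hence $y=n_Km<1/2$, and Lemma~\ref{lem:short} gives $A\le(K+y)/18-y/4\le K/18$.
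\end{proof}

\subsection{The Partially Consumed Slot}

Lemma~\ref{lem:short} will handle slot $K+1$ when the remaining time $m$ is short. Otherwise, we compare with a fictitious slot consumed by $1/m$ agents, which PS would exhaust exactly at time $1$. Since $1/m$ need not be an integer, we round it at random.

\begin{lemma}\label{lem:long}
Suppose that $m>0$ and that $\beta=1/m$ satisfies $2\le\beta\le n_K$. If $K\ge3$ or $\beta\ge3$, then
\[
A+\binom\beta2s_K-\beta\delta_K\le\frac{K+1}{18}.
\]
\end{lemma}

\begin{proof}
Write $n=n_K$ and $\varepsilon=\beta-\lfloor\beta\rfloor$. Let $B\in\{\lfloor\beta\rfloor,\lceil\beta\rceil\}$ be random with mean $\beta$, and put
\[
\Gamma=\E\binom B2=\binom\beta2+\frac{\varepsilon(1-\varepsilon)}2,\qquad\kappa=\frac\beta\Gamma .
\]
Since $\varepsilon(1-\varepsilon)\le\frac29(1+\varepsilon)\le\frac29(\beta-1)$, we have
\begin{equation}\label{eq:kappa}
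\frac{2\beta}{(\beta-1)(\beta+2/9)}\le\kappa\le\frac2{\beta-1}.
\end{equation}
For $Y\in\{0,\dots,n\}$, define
\[
\Phi(Y)=\frac{Y(Y-1)}{n(n-1)}+\kappa\Bigl(m-\frac Yn\Bigr).
\]
This function is nonnegative. To see this, mark $Y$ of $n$ objects, sample $B$ objects without replacement, and let $Z$ count the marked objects in the sample. Then
\[
0\le\E\frac{(Z-1)(Z-2)}2=1-\frac{\beta Y}n+\Gamma\frac{Y(Y-1)}{n(n-1)}=\Gamma\,\Phi(Y).
\]

Let $X=\E[\Phi(Y_K)\mathbf 1[\text{slot $K$ is filled}]]\ge0$. If slot $K$ is empty, then $Y_K=0$. Hence
\begin{equation}\label{eq:X}
s_K-\kappa\delta_K=\E\Phi(Y_K)=X+\kappa m\,e_K .
\end{equation}
By \eqref{eq:kappa}, $\binom\beta2\kappa\le\beta$, and so \eqref{eq:X} gives
\[
A+\binom\beta2s_K-\beta\delta_K\le A+\binom\beta2X+e_K=\binom\beta2X+\sum_{j=1}^K\pi_j(K-j+2).
\]
On the other hand, substituting \eqref{eq:X} into \eqref{eq:omega} and using \eqref{eq:integral} gives
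\[
X+\sum_{j=1}^K\pi_jV_j=\sigma_K=c(\nu_\beta),\qquad\text{where}\quad V_j=\Omega_j+\kappa(t_K-t_{j-1}+m).
\]
It therefore suffices to show that $\binom\beta2c(\nu_\beta)$, and $(K-j+2)c(\nu_\beta)/V_j$ for each $j\le K$ with $\pi_j>0$, are at most $(K+1)/18$.

We apply Lemma~\ref{lem:numeric} with $b=\beta$, $\nu=\nu_\beta$ and $Q=K+1$. Part (i) gives the first bound. For the others, take $L=K-j+2\ge2$ and $z=n_j$. Then $z+L\le Q$ by \eqref{eq:empty}. Also $\Omega_j\ge L(L-1)/z^2$ and $t_K-t_{j-1}\ge(L-1)/z$. By \eqref{eq:kappa}, part (ii) applies with $V=V_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantity}]
Put $\Delta=\qps-\qrp$, $b=n_{K+1}$ and $n=n_K$. We must show that $\Delta\le(K+f)/18$.

If $b\le1$, then RP fills slot $K+1$ with probability $b\mu_K\ge f$. So $\Delta\le A$, and Lemma~\ref{lem:full} suffices. Let $b\ge2$. Then $n_2\ge2$, so $t_2\le1$ and $K\ge2$. For nonnegative integers $R$ we have $\mathbf 1[R\ge1]\ge R-\binom R2$. By \eqref{eq:R}, slot $K+1$ is filled with probability at least $b\mu_K-\binom b2s_K$. Since $b\mu_K=f+b\delta_K$,
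\begin{equation}\label{eq:Delta}
\Delta\le A+\binom b2s_K-b\delta_K .
\end{equation}

\noindent\textbf{Case 1:} $n=2$. Then $Y_K\le1$ and $s_K=0$, so again $\Delta\le A\le K/18$.

\smallskip\noindent\textbf{Case 2:} $n\ge3$ and $nm\le1$. Since $b\le n$, Lemmas~\ref{lem:short} and~\ref{lem:full} give
\[
\Delta\le\Bigl(1-\frac bn\Bigr)A+\frac bn\Bigl(A+\binom n2s_K\Bigr)\le\frac{K+bm}{18}=\frac{K+f}{18}.
\]

\noindent\textbf{Case 3:} $nm>1$. Then $\beta=1/m$ satisfies $b<\beta<n$, and $f=b/\beta$. If $K\ge3$ or $\beta\ge3$, Lemmas~\ref{lem:full} and~\ref{lem:long} give
\[
\Delta\le(1-f)A+f\Bigl(A+\binom\beta2s_K-\beta\delta_K\Bigr)\le\frac{K+f}{18}.
\]
Otherwise $K=2$, $b=2$, $n_2\ge3$ and $1/2<t_2<2/3$. This forces $n_2=3$ and $n_1\in\{4,5\}$. Here $A=\delta_2=0$, so \eqref{eq:Delta} and \eqref{eq:pair} give $\Delta\le\sigma_2=1/3-1/n_1\le2/15$. As $\qps=10/3-2/n_1\ge17/6$, we conclude that $\Delta<\qps/18$.
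\end{proof}

\section{Every Agent Keeps $7/8$ of Her PS Utility}\label{sec:agent}

Theorem~\ref{thm:quantity} concerns the total number served. The loss can be concentrated on a few patient agents, as the next example shows.

\begin{example}\label{eg:agent}
Let $n_1=\dots=n_M=2M$ and $n_{M+1}=2$, with no later deadlines. Then $t_{M+1}=1$, so PS serves both patient agents with certainty. RP fills the first $M$ slots with a uniformly random half of the agents. Hence $e_{M+1}=\frac{M-1}{2(2M-1)}$, and a patient agent is served with probability $1-e_{M+1}/2$. This tends to $7/8$ as $M\to\infty$.\hfill$\square$
\end{example}

\begin{theorem}\label{thm:agent}
For every agent and every $k$, her probability of receiving one of the first $k$ slots under RP is at least $7/8$ times that under PS. No larger constant is valid.
\end{theorem}

\begin{proof}
Example~\ref{eg:agent} proves the last claim. For the first, we may assume that the agent is in $N_k$, and must show $1-\mu_k\ge\frac78\min(t_k,1)$. Note that $\nu\ge b$ implies
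\begin{equation}\label{eq:quarter}
c(\nu)\le\frac1{b-1}\int_{1/2}^1(2t-1)\dt=\frac1{4(b-1)} .
\end{equation}

\noindent\textbf{Case 1:} $k\le K$. We need $\delta_k/t_k\le1/8$. This ratio is the average of the nondecreasing numbers $e_1,\dots,e_k$ with weights $1/n_j$, so it is nondecreasing in $k$. If $K=1$, it is zero. Otherwise let $n=n_K\ge2$, and replace the entries of the profile after position $K$ by $n+1$ copies of $n$. This does not affect the first $K$ rounds and does not decrease $K$. So it suffices to bound $r=\delta_K/t_K$ when $n_K=n_{K+1}=n$.

In this situation $\sigma_{K+1}=\sigma_K+2(1-f)/(n(n-1))$, so \eqref{eq:integral} gives
\[
\Bigl(1-\frac f2\Bigr)\sigma_K+\frac f2\,\sigma_{K+1}=c(\nu_n).
\]
By \eqref{eq:pair}, $2\delta_K\le(n-1)\sigma_K$ and $2(\delta_K+\delta_{K+1})\le(n-1)\sigma_{K+1}$. With \eqref{eq:quarter}, these yield $\delta_K+\frac f2\delta_{K+1}\le\frac18$. Finally, $\delta_K=r(1-f/n)\ge r(1-f/2)$ and $\delta_{K+1}\ge rt_{K+1}\ge r$. Thus $r\le1/8$.

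\smallskip\noindent\textbf{Case 2:} $k>K$. Since $\mu_k\le\mu_{K+1}$, we need $\mu_{K+1}\le1/8$. Let $b=n_{K+1}$. If $b=1$, then $Y_{K+1}=0$. If $b\ge2$, then \eqref{eq:pair}, \eqref{eq:integral} and \eqref{eq:quarter} give
\[
\frac{2\delta_{K+1}}{b-1}\le\sigma_{K+1}=\sigma_K+\frac{2(t_{K+1}-1)}{b-1}\le\frac1{4(b-1)}+\frac{2(t_{K+1}-1)}{b-1}.
\]
Hence $\mu_{K+1}=1-t_{K+1}+\delta_{K+1}\le1/8$.
\end{proof}

\begin{corollary}\label{cor:utility}
Suppose that an agent with deadline $d$ has utilities $u_1>\dots>u_d>0$ for her acceptable slots and utility $0$ for leaving. Her expected utility under RP is at least $7/8$ of that under PS, and this constant is optimal.
\end{corollary}

\begin{proof}
With $u_{d+1}=0$, her expected utility is $\sum_{k\le d}(u_k-u_{k+1})\Pr(\text{she is served by slot }k)$. Apply Theorem~\ref{thm:agent} to each term. For optimality, let all $u_k$ tend to $1$ in Example~\ref{eg:agent}.
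\end{proof}

\section{The Exact Rate of Convergence}\label{sec:rate}

The constant in Theorem~\ref{thm:quantity} is attained with just three slots. We now determine the worst case when many agents are served. Let $a_*\approx0.3044$ be the unique positive root of $a^4+6a^2+8a=3$, so that $F(a_*)=0$ in Lemma~\ref{lem:variational}. Put $\gamma=a_*/\sqrt{2\pi}\approx0.1214$.

\begin{theorem}\label{thm:rate}
Let $G(q)$ be the supremum of $\qps-\qrp$ over all instances with $\qps\le q$. Then $G(q)\le\sqrt{q/2}$ for every $q\ge1$, and
\[
\lim_{q\to\infty}\frac{G(q)}{\sqrt q}=\gamma .
\]
\end{theorem}

\begin{sketch}
We reveal whether the agents are served in increasing order of deadline. The fraction of the remaining agents who are still waiting then follows its PS value up to a martingale error. Almost all of the loss falls on the $z$ agents who are still consuming shortly before time $1$ under PS. For them, the error is asymptotically normal, with variance $\int_0^1(2t-1)/\max(\nu(t),z)\dt$, where $\nu(t)$ counts the agents consuming at time $t$. Lemma~\ref{lem:variational} with $a=a_*$ bounds this variance in terms of $\qps$, and its equality case supplies matching instances. The full proof is in Appendix~\ref{app:rate}.
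\end{sketch}

\section{Conclusion and Future Work}

We have determined the worst-case cost of using RP instead of PS in scheduling with opting out. It is $1/18$ of the quantity served, $1/8$ of an individual agent's utility, and asymptotically $\gamma\sqrt q$ agents when $q$ are served.

Corollary~\ref{cor:utility} also bounds the relative loss in total welfare by $1/8$. We have not determined the best welfare constant when all agents have the same linear waiting cost. Another direction is to let agents have release times as well as deadlines. The sets $N_k$ are then no longer nested, so the symmetry behind Lemma~\ref{lem:identity} is lost.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:numeric}}\label{app:numeric}

Note that $Q\ge b$. Apply Lemma~\ref{lem:variational} with $h=(b-1)/(\nu-1)$ and $a=\frac{2(b-1)}{3(2Q-b-1)}\le\frac23$. Dropping the term $-a^4/12$, we obtain
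\begin{equation}\label{eq:Psi}
(b-1)c(\nu)\le\Psi:=\frac14-\frac{2(b-1)}{9(2Q-b-1)} .
\end{equation}

\noindent\textbf{Part (i).} It suffices to show $9b\Psi\le Q$. Multiplying by $4(2Q-b-1)>0$ turns this into
\[
17b^2-22bQ+8Q^2+b-4Q\ge0 .
\]
As a quadratic in $b$, the left side has discriminant $-60Q^2+228Q+1$, which is negative for $Q\ge4$. As a quadratic in $Q$, it has discriminant $-60b^2+144b+16$, which is negative for $b\ge3$.

\medskip\noindent\textbf{Part (ii).} It suffices to show $18\Psi\le(b-1)QV/L$. Put $u=1/b\in(0,\frac12]$ and $\lambda=1+2u/9$, so that $\lambda(b-1)\kappa\ge2$. From $z\le Q-L$ we have $Q/z^2\ge1/(Q-L)$ and $Q/z\ge1+L/(Q-L)$. Therefore
\[
\frac{\lambda(b-1)QV}L\ge\frac{(L-1)(b+1)}{Q-L}+2+\frac{2(Qu-1)}L,
\qquad
18\lambda\Psi\le\frac92+u-\frac{2(b-1)}{Q-(b+1)/2}.
\]
So it is enough to prove that
\begin{equation}\label{eq:goal}
H:=\frac{2(b-1)}{Q-(b+1)/2}+\frac{(L-1)(b+1)}{Q-L}+\frac{2(Qu-1)}L\ \ge\ \frac52+u .
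\end{equation}
Define
\[
S=L+1+(L-3)u,\qquad w=\frac{(1+u)\bigl(1-u+L(L-1)u\bigr)}S,\qquad p=Qu-w .
\]
In the first two fractions of $H$, the numerators sum to $bS$, and the products of numerator and denominator sum to $b^2Sp$. Hence $p>0$, and the Cauchy--Schwarz inequality shows that these two fractions sum to at least $S/p$. By the AM--GM inequality,
\[
H\ge\frac Sp+\frac{2p}L+\frac{2(w-1)}L\ge2\sqrt{\frac{2S}L}+\frac{2(w-1)}L .
\]

If $L\ge3$, then $L+1\le S\le(3L-1)/2\le2(L-1)$. So $2w/L\ge2(L-1)u/S\ge u$. With $v=2/L\le2/3$, we get $H\ge2\sqrt{2+v}-v+u$. Moreover $2\sqrt{2+v}\ge\frac52+v$, because $v^2+v\le\frac74$. This proves \eqref{eq:goal}.

If $L=2$, then $H\ge2\sqrt{3-u}+w-1$ with $w=(1+u)^2/(3-u)$. We have $2\sqrt{3-u}\ge3.46-0.6u$ on $[0,\frac12]$, by concavity and a check at both endpoints. We also have $w\ge0.04+1.6u$, since this is equivalent to $2.6u^2-2.76u+0.88\ge0$, and that quadratic has negative discriminant. Adding the two bounds proves \eqref{eq:goal}.\qed

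\subsection{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

We use the following form of the martingale central limit theorem \citep[Corollary~3.1 and the remarks following it]{HH80}. Consider a sequence of finite martingales starting at $0$, whose increments are bounded by constants tending to $0$. If the sums of the conditional variances of the increments converge in probability to a constant $v$, then the final values converge in distribution to $\mathcal N(0,v)$.

\medskip\noindent\textbf{Part 1: A martingale.} Label the agents so that $d_1\ge\dots\ge d_{n_1}$. Put $\tau_r=t_{d_r}$ and $\theta_r=\min(\tau_r,1)$, so that PS serves agent $r$ with probability $\theta_r$. Let $I_r$ indicate that RP does not serve agent $r$. Let $x_r$ be the fraction of the agents $1,\dots,r$ who are unserved after round $d_r$. Define
\[
\xi_r=\frac{x_r-I_r}{r-1}\quad(r\ge2),\qquad M_r=\sum_{l>r}\xi_l\quad(r\ge1).
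\]
After round $d_r$, the unserved fraction of the agents $1,\dots,r-1$ is $x_r+\xi_r$. These are exactly the agents who accept the slots $d_r+1,\dots,d_{r-1}$. Hence
\[
x_{n_1}=(1-\tau_{n_1})^+,\qquad x_{r-1}=\bigl(x_r+\xi_r-(\tau_{r-1}-\tau_r)\bigr)^+ .
\]
Since $x_r=0$ implies $\xi_r=0$, downward induction gives
\begin{equation}\label{eq:x}
x_r=(1-\tau_r+M_r)^+ .
\end{equation}
The same induction shows that $x_r$ and $M_r$ are determined by $(I_l)_{l>r}$. These indicators are determined by the first $d_r$ rounds, which treat the agents $1,\dots,r$ symmetrically. So, given $(I_l)_{l>r}$, the indicator $I_r$ has mean $x_r$. Thus $M_r$ is a martingale as $r$ decreases. Its increment $\xi_l$ has conditional variance $x_l(1-x_l)/(l-1)^2$ and satisfies $|\xi_l|\le1/(l-1)$. In particular,
\begin{equation}\label{eq:var}
\E M_r^2\le\frac14\sum_{l>r}\frac1{(l-1)^2}\le\frac1{2r}.
\end{equation}

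By \eqref{eq:x}, agent $r$ loses service probability $\eta_r=\E(1-\tau_r+M_r)^+-(1-\tau_r)^+$, and $\qps-\qrp=\sum_r\eta_r$. Since $\E M_r=0$, and $(x-a)^+\le x^2/(4a)$ for $a>0$,
\begin{equation}\label{eq:eta}
0\le\eta_r\le\E M_r^+\le\frac1{2\sqrt{2r}},\qquad\text{and}\qquad\eta_r\le\frac1{8r(1-\tau_r)}\quad\text{if }\tau_r<1 .
\end{equation}

We claim that $\eta_r=0$ for $r>K$. Let $k=\min(d_r,K+1)$. Then $n_k\ge r\ge k$, so $\delta_k=0$ by \eqref{eq:empty}. Hence $t_k=1-\mu_k\le1$, which forces $k\le K$ and $k=d_r$. Thus both mechanisms serve agent $r$ with probability $t_k$, as claimed. Summing \eqref{eq:eta} over $r\le K$ now proves $G(q)\le\sqrt{q/2}$.

\medskip\noindent\textbf{Part 2: A normal approximation.} For $t\in(0,1]$, let $\nu(t)=|\{l:\theta_l\ge t\}|$. This function is nonincreasing, and $\int_0^1\nu=\qps$. Define
\[
v_r=\sum_{l>r}\frac{\theta_l(1-\theta_l)}{l(l-1)}=\int_0^1\frac{2t-1}{\max(\nu(t),r)}\dt .
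\]
The equality follows by writing $\theta_l(1-\theta_l)=\int_{\theta_l}^1(2t-1)\dt$, telescoping, and using $\int_0^1(2t-1)\dt=0$. Lemma~\ref{lem:variational}, with $a=a_*$ and $h=r/\max(\nu,r)$, gives
\begin{equation}\label{eq:vr}
r^2v_r\le a_*^2\int_0^1\max(\nu(t),r)\dt .
\end{equation}

By \eqref{eq:x}, $|x_l-(1-\theta_l)|\le|M_l|$. The function $x(1-x)$ is $1$-Lipschitz on $[0,1]$, so \eqref{eq:var} gives
\[
\E\Bigl|\sum_{l>r}\frac{x_l(1-x_l)}{(l-1)^2}-v_r\Bigr|=O(r^{-3/2})
\]
with an absolute constant. Take any sequence of instances and indices $r\to\infty$. Since $0\le rv_r\le1/4$, every subsequence has a further subsequence on which $rv_r$ converges, say to $v$. Along it, $\sqrt r\,M_r$ converges in distribution to $\mathcal N(0,v)$ by the central limit theorem. The second moments are bounded by \eqref{eq:var}, so the means of the positive parts converge as well. Consequently, uniformly over instances,
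\begin{equation}\label{eq:clt}
\E M_r^+=\sqrt{\frac{v_r}{2\pi}}+o(r^{-1/2})\qquad(r\to\infty).
\end{equation}

\noindent\textbf{Part 3: The upper bound.} Fix $\varepsilon\in(0,\frac12]$. Consider an instance with $\qps\le q$, and put $z=\nu(1-\varepsilon)$. Then $(1-\varepsilon)z\le q$, and
\[
\int_0^1\max(\nu,z)\le q+\varepsilon z\le\frac q{1-\varepsilon}.
\]
Agents $r>z$ have $\tau_r<1-\varepsilon$. By \eqref{eq:eta}, their total loss is at most $\sum_{r\le K}1/(8\varepsilon r)=o(\sqrt q)$. This completes the bound if $z=0$, so let $z\ge1$.

For $l\le z$ we have $\E x_l\le\varepsilon+\E|M_l|\le\varepsilon+l^{-1/2}$. So for $r\le z$,
\[
\E(M_r-M_z)^2\le\sum_{r<l\le z}\frac{\E x_l}{(l-1)^2}\le\frac{2(\varepsilon+r^{-1/2})}r .
\]
Since $\eta_r\le\E M_z^++\E|M_r-M_z|$, it follows that
\[
\sum_{r\le z}\eta_r\le z\,\E M_z^++O\bigl(\sqrt{\varepsilon z}+z^{1/4}\bigr).
\]
As $z\le2q$, \eqref{eq:vr} and \eqref{eq:clt} give $z\,\E M_z^+\le\gamma\sqrt{q/(1-\varepsilon)}+o(\sqrt q)$; bounded values of $z$ contribute only $O(1)$ by \eqref{eq:eta}. Hence $\limsup_qG(q)/\sqrt q\le\gamma/\sqrt{1-\varepsilon}+O(\sqrt\varepsilon)$. Now let $\varepsilon\to0$.

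\medskip\noindent\textbf{Part 4: The lower bound.} Let $w=w_{a_*}$ be as in Lemma~\ref{lem:variational}, and put $W=\int_0^1w$. For an integer $z\ge2$, define a profile recursively by $n_k=\lceil z\,w(t_{k-1})\rceil$, stopping at the first index $D$ with $t_D\ge1$. The sequence is nonincreasing because $w$ is. Each interval $(t_{k-1},t_k]$ has length at most $1/z$, and $w$ is continuous, so $\nu/z\to w$ uniformly as $z\to\infty$. The equality case of Lemma~\ref{lem:variational} then gives
\[
\frac{\qps}z\to W,\qquad zv_z\to\int_0^1\frac{2t-1}{w(t)}\dt=a_*^2W .
\]
Since $w=1$ on $[\frac12,1]$, we have $n_D=z$. So $1\le\tau_r<1+1/z$ for every $r\le z$. For these agents, Jensen's inequality for the martingale gives $\eta_r\ge\E M_r^+-1/z\ge\E M_z^+-1/z$. All other losses are nonnegative, so by \eqref{eq:clt},
\[
\qps-\qrp\ge z\,\E M_z^+-1=(\gamma+o(1))\sqrt{zW}.
\]
Fix $\varepsilon\in(0,1)$ and take $z=\lfloor(1-\varepsilon)q/W\rfloor$. Then $\qps\le q$ for all large $q$, and therefore $\liminf_qG(q)/\sqrt q\ge\gamma\sqrt{1-\varepsilon}$. Letting $\varepsilon\to0$ completes the proof.\qed

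\end{document}
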